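# Boundedness and Periodic Factors of Higher-Order Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language is bounded if it is contained in $w_1^*\cdots w_m^*$ for some words $w_1,\dots,w_m$. We show that boundedness is decidable for order-2 pushdown automata, that is, for indexed languages. This extends both the theorem of Ginsburg and Spanier on context-free languages and the theorem of Durand and Mitrofanov on the ultimate periodicity of morphic words. The main step is a pumping lemma for polynomial maps. At order 3 the problem is at least as hard as the Skolem problem, and at order 4 it is undecidable.

## 1 Introduction

Hague, Kochems and Ong [17] showed that the diagonal problem is decidable for higher-order pushdown automata (HOPDA, or $n$-PDA at order $n$). By work of Zetzsche [26], the downward closures of their languages are therefore computable. The result has since been extended to unsafe recursion schemes [8] and, for safe schemes, to cost automata [4]. At order 2, where the languages are the indexed languages [2, 21], the exact size of downward closures is known [20], and slice closures of Parikh images can be computed [7].

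These results tell us which given patterns a program can repeat without limit. They do not tell us whether finitely many patterns account for all of its behaviour. For example, $(ab)^*$ and $\{a,b\}^*$ have the same downward closure. This is the classical boundedness problem.

**Definition 1.1 (Boundedness [15]).** A language $L$ is *bounded* if $L\subseteq w_1^*\cdots w_m^*$ for some words $w_1,\dots,w_m$. The boundedness problem asks whether a given language is bounded. The words $w_i$ are not part of the input.

A bounded language is described exactly by a set of integer vectors, which makes such languages useful in verification (e.g. [13]). Ginsburg and Spanier [15] decided the problem for context-free languages in 1964. It is also decidable for vector addition systems [9] and for pushdown automata with reversal-bounded counters [5]. To our knowledge it has remained open for indexed languages.

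One reason is that it contains a difficult problem about infinite words. Let $x=h(\tau^\omega(a))$ be a morphic word. The language $\{h\tau^n(a)\mid n\ge0\}$ is indexed, and it is bounded exactly when $x$ is ultimately periodic. Deciding this was a long-standing question, settled by Durand [12] and Mitrofanov [23]. Their setting corresponds to a stack that repeats one loop. An indexed grammar may combine its loops in any order, and may expand two copies of a stack differently.

**Theorem 1.1 (Decidability at Order 2).** *It is decidable whether the language $L$ of a given 2-PDA is bounded. If it is, words with $L\subseteq w_1^*\cdots w_m^*$ can be computed.*

Unlike the diagonal problem, boundedness does not stay decidable at all orders. Recall that the *Skolem problem* asks whether a given integer linear recurrence sequence has a zero term.

**Theorem 1.2 (Higher Orders).** *The Skolem problem reduces to boundedness of 3-PDA. Boundedness of 4-PDA is undecidable.*

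Theorem 1.1 has several direct consequences. We can decide:

1. boundedness of ET0L languages, and of the word languages of order-2 collapsible automata and unsafe order-2 schemes, since all of these are indexed (see [1] for the latter two);
2. boundedness of the solution set of a word equation, since this set is effectively EDT0L [6];
3. whether an indexed language has only finitely many primitive roots (Corollary 3.6).

The algorithm, given in Section 3, searches in parallel for a proof of boundedness and for two kinds of counterexample. The work lies in showing that every unbounded language has one of these counterexamples. Section 4 bounds the period of a single loop, and Section 5 passes from single loops to arbitrary sequences of loops. Section 6 extracts such a sequence from the derivation trees of an unbounded language. Section 7 proves Theorem 1.2.

We use several earlier ideas. Treating word equations as polynomial equations goes back to Albert and Lawrence [3] and Guba [16]. Our lemma on polynomial maps is modelled on the result of Jacob [19] and Reutenauer [25] that a long product of matrices has a factor $M$ with $\operatorname{rank}M^2=\operatorname{rank}M$. Section 4 uses return words as in [12], Pansiot's analysis of non-growing letters [24], and Dekking's passage to substitutions of constant length [11].

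## 2 Preliminaries

### 2.1 Words

We write $\mathrm{Fact}(L)$ for the set of contiguous factors of words of $L$, and use the same notation for infinite words and sets of them. For a nonempty word $w$, let $w^\infty$ be the bi-infinite word $\cdots www\cdots$. A nonempty word is *primitive* if it is not a proper power.

Two nonempty words commute iff they are powers of the same primitive word. Otherwise they freely generate a free monoid. We often use the following standard fact.

> **(P)** If $w$ is primitive and $|x|\ge|w|$, then any two occurrences of $x$ in $w^\infty$ are a multiple of $|w|$ apart.

In particular, if $y^k\in\mathrm{Fact}(w^\infty)$ for all $k$, then $|w|$ divides $|y|$. Bounded languages are closed under subsets, finite unions and products.

A *subshift* is a closed, shift-invariant subset of $\Sigma^{\mathbb Z}$. If a subshift $X$ has no periodic point, then by compactness each nonempty word has only finitely many powers in $\mathrm{Fact}(X)$. Hence a bounded language contains only finitely many words of $\mathrm{Fact}(X)$.

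### 2.2 Indexed Grammars

We present 2-PDA by the effectively equivalent indexed grammars [10, 21]. A grammar has nonterminals $\mathcal N$, terminals $\Sigma$ and a stack alphabet $\Gamma$. Each nonterminal carries a stack, written with its top to the left. The rules act as follows, for every stack $\sigma$:

$$A[\sigma]\to B[\sigma]\,C[\sigma],\qquad A[\sigma]\to B[f\sigma],\qquad A[f\sigma]\to B[\sigma],\qquad A[\sigma]\to a .$$

Here $f\in\Gamma$ and $a\in\Sigma$. This normal form loses only the empty word [2], which does not affect boundedness.

Derivations start from $S[\bot]$, where $\bot$ is never popped. A derivation tree is *complete* if it has root $S[\bot]$ and a terminal yield. The *length* of a node is the length of its yield, and is always positive. Let $L(A,\sigma)$ be the set of words derivable from $A[\sigma]$, and put $L=L(S,\bot)$.

Indexed languages are effectively closed under rational transductions, and their emptiness and finiteness are decidable [2, 18].

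Let $Z$ be a node labelled $A[\rho\sigma]$. On each branch from $Z$, take the first node with stack $\sigma$, if there is one. These nodes are the *$\sigma$-pieces* of $Z$. A piece of a piece is again a piece. If $\rho$ is empty, the only $\sigma$-piece is $Z$ itself. If $|\rho|=1$, the $\sigma$-pieces are called the *holes* of $Z$.

Replacing the yield of each $\sigma$-piece by its nonterminal turns the yield of $Z$ into a word $\omega\in(\mathcal N\cup\Sigma)^+$. We write $A[\rho]\vdash\omega$ if there is a partial derivation of this form, stopped at the $\sigma$-pieces. This relation does not depend on $\sigma$. The language $L(A,\rho\sigma)$ is obtained from these words $\omega$ by replacing each occurrence of a nonterminal $B$, independently, by a word of $L(B,\sigma)$.

### 2.3 Regular Sets of Stacks

The *$k$-profile* of $\sigma$ is the set of pairs $(A,x)$ with $x\in L(A,\sigma)$ and $|x|\le k$. By the last paragraph, the $k$-profile of $f\sigma$ is determined by $f$ and the $k$-profile of $\sigma$. The same holds for the set of $A$ with $L(A,\sigma)\ne\emptyset$. Both updates are computable by emptiness tests. So "$x\in L(A,\sigma)$" and "$L(A,\sigma)\ne\emptyset$" are effectively regular properties of $\sigma$.

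A branch of a complete tree is therefore a run of an ordinary pushdown system, which checks the subtrees it leaves aside by regular tests. Such tests can be compiled into the stack alphabet [14].

Call $A[\sigma]$ *reachable* if $S[\bot]$ derives $uA[\sigma]v$ for some terminal words $u,v$. In that case $L(A,\sigma)\subseteq\mathrm{Fact}(L)$. The reachable configurations of a pushdown system form an effectively regular set. Hence we can compute a deterministic automaton $\mathcal A$, reading stacks from the bottom, such that reachability of $A[\sigma]$ depends only on $A$ and the state $\mathcal A(\sigma)$.

## 3 The Order-2 Case

Fix an indexed grammar with language $L$.

### 3.1 Outline of Proof

Call a word *frequent* if, for every $m$, some word of $L$ contains $m$ disjoint occurrences of it. We will see that $L$ is bounded exactly when its frequent words come from finitely many periodic words, and that this has a finite proof.

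There are two simple ways for it to fail.

- A fixed period may be followed for a long time and then broken, many times over. This happens in $\{(a^nb)^n\mid n\ge1\}$.
- A loop on the stack may copy a nonterminal and produce an aperiodic morphic word, such as the Thue–Morse word.

Both can be detected. The difficult case is a language in which each loop gives a periodic word, while longer combinations of loops give longer and longer periods. We show that this cannot happen without one of the two failures above.

### 3.2 Frequent Words

Factors of frequent words are frequent. By the pigeonhole principle, a nonempty frequent word extends to a frequent word on both sides. So the nonempty frequent words are exactly the nonempty factors of a subshift $\mathcal X$, which is empty if $L$ is finite.

We can decide whether $u$ is frequent. A transducer selects disjoint occurrences of $u$ and outputs one letter for each, and we test the image of $L$ for finiteness. Let $p(\ell)$ be the number of frequent words of length $\ell$.

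**Lemma 3.1 (Frequent Words).** *The following are equivalent:*

1. *$L$ is bounded;*
2. *$\mathcal X$ is finite;*
3. *$p(\ell)=p(\ell+1)$ for some $\ell\ge1$.*

*If $L\subseteq w_1^*\cdots w_m^*$ with all $w_i$ nonempty, then every frequent word is a factor of some $w_i^\infty$.*

*Proof.* At most $m-1$ disjoint occurrences of a word can cross the boundaries between the $m$ blocks. This gives the last claim, and hence (1) implies (2). If $\mathcal X$ is finite, then $p$ is bounded. It is also nondecreasing for $\ell\ge1$, so (3) follows.

Assume (3). Each frequent word of length $\ell$ then has exactly one frequent extension by a letter on the right. The non-frequent words of length $\ell+1$ occur boundedly often in words of $L$. Cut a word of $L$ after the first letter of each such occurrence. This gives boundedly many parts, in which all factors of length $\ell+1$ are frequent.

A part longer than $\ell$ is determined by its length and its first $\ell$ letters. It is a prefix of one of finitely many ultimately periodic words. So the parts range over a bounded language, and $L$ is bounded. ∎

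### 3.3 Isolated Periods

A primitive word $w$ is *isolated* if there is a $j$ such that every frequent word containing a length-$j$ factor of $w^\infty$ is itself a factor of $w^\infty$. By Lemma 3.1, if $L$ is bounded then every primitive word is isolated.

Weak cost MSO extends weak monadic second-order logic on trees by atoms $|Y|<N$. These atoms must occur positively, and $N$ is a single numeric variable.

**Theorem 3.2 ([4]).** *Given a safe recursion scheme and a sentence of weak cost MSO, it is decidable whether the tree generated by the scheme satisfies the sentence for some value of $N$.*

**Lemma 3.3 (Testing Isolation).** *It is decidable whether a given primitive word $w$ is isolated.*

*Proof.* A *break* is a word outside $\mathrm{Fact}(w^\infty)$ that falls into this set when its first or last letter is removed. Breaks form a regular language. By (P), for $j\ge|w|$, every break longer than $j$ contains a break of length $j+1$.

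So $w$ is not isolated iff there are arbitrarily long frequent breaks. There are only finitely many breaks of each length. Hence this holds iff, for every $n$, some word of $L$ contains $n$ disjoint breaks of length at least $n$.

Apply a transducer that selects disjoint breaks $x_1,\dots,x_r$ and outputs $c^{|x_1|}\#\cdots c^{|x_r|}\#$. The image $K$ of $L$ is indexed. Then $w$ is isolated iff, for some $N$, every word of $K$ has fewer than $N$ blocks or has a block shorter than $N$.

The words of $K$ label the finite accepting branches of a tree generated by a safe order-2 scheme [10]. The condition above is a sentence of weak cost MSO about that tree, so Theorem 3.2 applies. ∎

### 3.4 Lassos

Fix $\mathcal B\subseteq\mathcal N$ and $D\in\mathcal B$.

- A *valuation* is a non-erasing morphism $h:(\mathcal B\cup\Sigma)^*\to\Sigma^*$ that fixes $\Sigma$.
- A *loop* is a non-erasing endomorphism $\tau$ of $(\mathcal B\cup\Sigma)^*$ that fixes $\Sigma$, such that $D$ occurs at least twice in $\tau(D)$.

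We write composition as juxtaposition. A product of loops is a loop, and $h\tau$ is a valuation. The pair $(h,\tau)$ is *periodic* if there is a primitive $w$ with $h\tau^n(D)\in\mathrm{Fact}(w^\infty)$ for all $n$.

**Definition 3.1 (Lasso).** The pair $(h,\tau)$ is a *lasso* of the grammar if there are $\sigma,\rho\in\Gamma^*$ such that

- $D[\sigma]$ is reachable and $\mathcal A(\rho\sigma)=\mathcal A(\sigma)$, and
- $h(A)\in L(A,\sigma)$ and $A[\rho]\vdash\tau(A)$ for all $A\in\mathcal B$.

The lassos, over all choices of $\mathcal B$ and $D$, can be enumerated.

**Lemma 3.4 (Testing Lassos).** *It is decidable whether a lasso is periodic. If $L$ is bounded, then every lasso is periodic.*

*Proof.* Write $\tau(D)=\alpha D\beta$ with $D$ occurring in $\beta$, and let $z=\beta\,\tau(\beta)\,\tau^2(\beta)\cdots$. Each prefix of $z$ is a factor of some $\tau^n(D)$, and each $\tau^n(D)$ occurs infinitely often in $z$. So the lasso is periodic iff $h(z)$ is ultimately periodic.

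Extend $\tau$ to a new letter $\diamond$ by $\diamond\mapsto\diamond\beta$. Then $\diamond z=\tau^\omega(\diamond)$. Durand [12] and Mitrofanov [23] proved that it is decidable whether a given morphic image of such a fixed point is ultimately periodic.

For the second claim, $h\tau^n(D)\in L(D,\rho^n\sigma)\subseteq\mathrm{Fact}(L)$. Each of these words occurs twice, disjointly, in the next, so all are frequent. If $L$ is bounded, one $w_i^\infty$ contains infinitely many of them, and hence all of them. ∎

### 3.5 Decidability of the Boundedness Problem

Sections 4 to 6 prove the following lemma.

**Lemma 3.5 (Completeness).** *If every primitive word is isolated and every lasso is periodic, then $L$ is bounded.*

*Proof of Theorem 1.1.* Search in parallel for an $\ell\ge1$ with $p(\ell)=p(\ell+1)$, for a primitive word that is not isolated, and for a lasso that is not periodic. The first search succeeds iff $L$ is bounded. One of the other two succeeds iff $L$ is unbounded.

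If $L$ is bounded, enumerate expressions $w_1^*\cdots w_m^*$ until one contains $L$. Inclusion in a regular language is decidable. ∎

**Corollary 3.6.** *It is decidable whether the words of an indexed language have finitely many primitive roots.*

*Proof.* If they do, then $L$ is bounded, so we may assume that we have computed $w_1,\dots,w_m$. A primitive word with infinitely many powers in $L$ is a conjugate of the primitive root of some $w_i$. Remove from $L$ all powers of these conjugates, and test the rest for finiteness. ∎

## 4 The Single Loop Case

We show that a loop reaches the scale of its period within a number of steps that does not depend on the valuation. This will let us express periodicity by equations.

**Lemma 4.1 (Uniform Periods).** *For every loop $\tau$ there is a $c$ with the following property. If $h$ is a valuation, $w$ is primitive, and $h\tau^n(D)\in\mathrm{Fact}(w^\infty)$ for all $n$, then $|w|\le|h\tau^c(D)|$.*

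*Proof.* Let $\mathcal L=\mathrm{Fact}\{\tau^n(D)\mid n\ge0\}$. Discard the letters outside $\mathcal L$, and let $\|h\|$ be the greatest length of the image of a remaining letter. Some $\tau^n(D)$ contains every remaining letter, and $|h\tau^n(D)|$ at least doubles at each step. So it suffices to prove $|w|\le K\|h\|$, with $K$ depending only on $\tau$. For this purpose we may replace $\tau$ by a power, which does not change $\mathcal L$.

If $y^k\in\mathcal L$ for some nonempty $y$ and all $k$, then $|w|\le|h(y)|$ by (P), and we are done. Assume there is no such $y$.

**Return words.** Call a letter $a$ *growing* if $|\tau^n(a)|\to\infty$. After passing to a power of $\tau$, we have that

- $\tau(a)$ and $\tau^2(a)$ contain the same letters, for every $a$;
- $\tau^2(a)=\tau(a)$ for non-growing $a$;
- the two maps sending a growing $a$ to the first and to the last growing letter of $\tau(a)$ are idempotent.

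Let $a$ be a fixed point of the first of these maps. Then $\tau(a)$ begins with $za$, where $z$ has no growing letter. So $\tau^n(a)$ begins with $\tau(z)^{n-1}$, and our assumption forces $z$ to be empty. It follows that the non-growing prefixes of all words $\tau^n(a')$, for letters $a'$, have bounded length. The same holds for suffixes.

Consider two consecutive growing letters in $\tau^n(D)$. The image of their last common ancestor contains a factor $a_1za_2$, where $a_1,a_2$ are their ancestors and $z$ has no growing letter. Between the two letters we find a non-growing suffix of $\tau^j(a_1)$, then $\tau^j(z)$, then a non-growing prefix of $\tau^j(a_2)$, for some $j$. So growing letters occur with bounded gaps in $\mathcal L$.

Choose a minimal nonempty set $E$ of growing letters that contains the growing letters of $\tau(a)$ for each $a\in E$. The growing letters of one such $\tau(a)$ form a set with the same closure property. So each $\tau(a)$ with $a\in E$ contains all of $E$.

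Choose $e\in E$ fixed by the first-letter map above. Then $\tau(e)$ begins with $e$, and $e$ occurs with bounded gaps in $\mathcal L'=\mathrm{Fact}\{\tau^n(e)\mid n\ge0\}$.

Let $R$ be the set of words $r$ that begin with $e$, contain no other $e$, and satisfy $re\in\mathcal L'$. This set is finite and nonempty. For $r\in R$, the word $\tau(r)e$ lies in $\mathcal L'$ and begins with $e$. So $\tau(r)$ factorises uniquely over $R$. Let $M_{r,r'}$ count the factors $r'$ in $\tau(r)$.

Pass to a further power so that $\tau(e)$ contains $re$ for every $r\in R$. Then $M$ is a positive matrix. The vectors $l_j=(|h\tau^j(r)|)_{r\in R}$ satisfy $l_j=M^jl_0$.

**Lengths.** Let $n$ be least with $|h\tau^n(e)|\ge|w|$. If $n$ is below a constant depending only on $\tau$, we are done. So we may assume that $n$ is large.

By (P) applied to $h\tau^n(re)$, every entry of $l_n$ is a multiple of $|w|$. Every entry of $l_{n-2}$ is at most $|h\tau^{n-1}(e)|$, which is less than $|w|$. Hence $l_n/|w|$ belongs to a finite set of integer vectors that depends only on $M$.

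By the Perron–Frobenius theorem, the direction of $M^nx$ tends to the Perron direction, uniformly over positive $x$. Since $n$ is large and the set above is finite, $l_n$ has exactly the Perron direction.

Let $v$ be the integer vector with coprime entries in this direction. It depends only on $M$, and $Mv=\lambda v$ for a positive integer $\lambda$. The matrix $M$ is injective on the image of $M^{|R|}$, and this image contains $v$. Therefore

$$l_j=d_jv\quad\text{and}\quad d_{j+1}=\lambda d_j\qquad\text{for all } j\ge|R|,$$

with positive integers $d_j$. Moreover $|w|$ divides $d_n$.

**Contents.** For $j\ge|R|$, cut $h\tau^j(r)$ into $v_r$ cells of length $d_j$. The cells are indexed by pairs $(r,i)$ with $1\le i\le v_r$. Let $\sim_j$ relate two indices when their cells contain the same word.

A cell at level $j+1$ is a concatenation of $\lambda$ cells at level $j$, whose indices depend on neither $j$ nor $h$. So $\sim_{j+1}$ is a fixed function of $\sim_j$, and the total relation is a fixed point of this function.

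By (P), all words $h\tau^n(r)$ are powers of the same conjugate of $w$. Hence $\sim_n$ is total. It follows that $\sim_{j_0}$ is total, where $j_0$ is $|R|$ plus the number of equivalence relations on the indices.

Thus all words $h\tau^{j_0}(r)$ are powers of one word $y$ of length $d_{j_0}$. All powers of $y$ are then factors of $w^\infty$. So $|w|\le d_{j_0}\le\|h\|\max_{r\in R}|\tau^{j_0}(r)|$. ∎

## 5 Multiple Loops

We now consider an infinite sequence of loops. Our hypothesis will only concern sequences that eventually repeat one loop. So we need to transfer equations from those sequences to the original one.

### 5.1 Pumping Polynomial Maps

In this section, closure and density refer to the Zariski topology on $\mathbb C^m$.

**Lemma 5.1 (Polynomial Pumping).** *Let $V\subseteq\mathbb C^m$ be closed, and let $F_1,F_2,\dots$ be polynomial maps with $F_t(V)\subseteq V$. Let $x_0\in V$ and $x_t=F_t(x_{t-1})$. Write $F_{s,t}=F_t\circ\dots\circ F_{s+1}$. Then there are $s<t$, and infinitely many $u>t$, such that for every $c\ge0$*

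$$x_t\in\overline{F_{s,t}\big(F_{s,u}^{\,c}(V)\big)} .$$

*Proof.* Choose irreducible components $C_t$ of $V$ with $x_0\in C_0$ and $F_t(C_{t-1})\subseteq C_t$. Then $x_t\in C_t$.

By Ramsey's theorem there is an infinite set of indices on which $C_t$ is a fixed component $C$, and $\overline{F_{s,t}(C)}$ has a fixed dimension $d$ for all $s<t$. Composing maps and renumbering, we may assume that this holds for all indices.

For $t\ge1$ put $Y_t=\overline{F_t(C)}$. This is an irreducible subset of $C$ containing $x_t$. For $s<t$, the set $\overline{F_{s,t}(C)}$ lies in $Y_t$ and has the same dimension, so it equals $Y_t$. Consequently

$$F_{s,t}(Y_s)\text{ is dense in }Y_t\qquad(1\le s<t).\tag{1}$$

We define two kinds of subsets of $\mathbb C^{m(d+1)}$.

- $T_u$ consists of the tuples $(y,v_1,\dots,v_d)$ where $y$ is a smooth point of $Y_u$ and the $v_i$ are tangent to $Y_u$ at $y$.
- $A_s$ consists of the tuples $(y,v_1,\dots,v_d)$ where the derivative of $F_{s+1}$ at $y$ sends $v_1,\dots,v_d$ to linearly dependent vectors.

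Each $A_s$ is closed, and is empty when $d=0$. In characteristic zero, the dimension of the image of an irreducible variety is the greatest rank of the derivative on its tangent spaces at smooth points. Since $F_{s+1}(Y_u)\subseteq Y_{s+1}$, we obtain

$$F_{s+1}(Y_u)\text{ is dense in }Y_{s+1}\iff T_u\not\subseteq A_s .$$

By (1), $T_s\not\subseteq A_s$ for all $s\ge1$.

Suppose that for each $s\ge1$ we had $T_u\subseteq A_s$ for all but finitely many $u$. We could then choose $s_1<s_2<\cdots$ with $T_{s_j}\subseteq A_{s_i}$ whenever $i<j$. The closed sets $A_{s_1}\cap\dots\cap A_{s_j}$ would decrease strictly with $j$. This contradicts Hilbert's basis theorem.

So for some $s\ge1$ there are infinitely many $u>s+1$ such that $F_{s+1}(Y_u)$ is dense in $Y_{s+1}$. Put $t=s+1$. For such a $u$, property (1) shows that $F_{s,u}(Y_u)$ is dense in $Y_u$. Hence $F_{s,t}(F_{s,u}^{\,c}(Y_u))$ is dense in $Y_t$ for every $c$. As $Y_u\subseteq V$ and $x_t\in Y_t$, the claim follows. ∎

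### 5.2 From Lassos to Sequences

**Lemma 5.2 (Sequences of Loops).** *Let $h_0$ be a valuation, and let $\tau_1,\tau_2,\dots$ be loops generating a semigroup $\mathcal S$. Put $O=\{h_0\}\cup h_0\mathcal S$ and $h_t=h_0\tau_1\cdots\tau_t$. Suppose that $(h,\tau)$ is periodic for all $h\in O$ and $\tau\in\mathcal S$. Then there is a primitive $w_0$ with $h_t(D)\in\mathrm{Fact}(w_0^\infty)$ for all $t$.*

*Proof.* Fix an injective morphism $\mu$ from $\Sigma^*$ into the $2\times2$ integer matrices. Identify a valuation $h$ with the point $(\mu(h(A)))_{A\in\mathcal B}$. Then $h\mapsto h\tau_t$ is the restriction of a polynomial map $F_t$. For fixed words $x,y$, the condition $h(x)=h(y)$ is a system of polynomial equations.

Apply Lemma 5.1 with $V=\overline O$ and $x_0=h_0$. We obtain $s<t$ and infinitely many $u$. Write $\tau_{i,j}=\tau_{i+1}\cdots\tau_j$. Fix one of these $u$, and call $r$ a *return* if it begins with $D$ and $rD$ is a factor of $\tau_{t,u}(D)$. We claim that

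$$h_t(rr')=h_t(r'r)\quad\text{for all returns }r,r'.\tag{2}$$

Let $\tau=\tau_{s,u}$, and take $c$ from Lemma 4.1. Let $h\in O$, and let $w$ witness that $(h,\tau)$ is periodic. Put $h'=h\tau^c\tau_{s,t}$. Then $|h'(D)|\ge|w|$, and $h'\tau_{t,u}(D)=h\tau^{c+1}(D)$ is a factor of $w^\infty$. By (P), the words $h'(r)$ and $h'(r')$ are powers of the same conjugate of $w$, so they commute.

The number $c$ does not depend on $h$. So these commutation equations hold on $F_{s,t}(F_{s,u}^{\,c}(O))$. They therefore hold on the closure of $F_{s,t}(F_{s,u}^{\,c}(V))$, which contains $h_t$. This proves (2).

Fix a word $r_0$ beginning with $D$ such that $r_0D$ is a factor of $\tau_{t+1}(D)$. It is a return for every choice of $u$. Let $w_0$ be the primitive root of $h_t(r_0)$.

Let $r$ run from the first $D$ of $\tau_{t,u}(D)$ up to just before the last. By (2), $h_t(r)$ is a power of $w_0$. For $t\le v\le u-2$, the word $\tau_{v,u}(D)$ contains $D$ at least four times. The image under $\tau_{t,v}$ of the second occurrence lies inside $r$. Hence $h_v(D)\in\mathrm{Fact}(w_0^\infty)$.

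Since $u$ can be arbitrarily large, this holds for all $v\ge t$. For $v<t$, the word $h_v(D)$ is a factor of $h_t(D)$. ∎

## 6 Correctness of the Algorithm

In this section we prove Lemma 3.5. Assume that every primitive word is isolated and every lasso is periodic. Suppose, for a contradiction, that $L$ is unbounded.

By Lemma 3.1, the compact set $\mathcal X$ is infinite. Its non-isolated points form a nonempty subshift $X$. If a point of $\mathcal X$ agrees with $w^\infty$ on a long enough interval, then it equals $w^\infty$, because the primitive word $w$ is isolated. So **$X$ has no periodic point**.

We study derivations of long factors of $X$. First we show that they must copy nonterminals at every scale. This gives a sequence of loops to which Lemma 5.2 applies.

### 6.1 Single Branches

**Lemma 6.1 (Commutation).** *If $\{x,y\}^*\subseteq\mathrm{Fact}(L)$, then $xy=yx$. Every context-free subset of $\mathrm{Fact}(L)$ is bounded.*

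*Proof.* Assume $x$ is nonempty, with primitive root $w$. All words of $\{x,y\}^*$ are frequent. Since $w$ is isolated, $x^jyx^j\in\mathrm{Fact}(w^\infty)$ for large $j$. By (P), $y$ is a power of $w$.

Ginsburg and Spanier [15] showed that a context-free grammar without useless symbols generates a bounded language iff, for each nonterminal $A$, both monoids $\{x\mid A\Rightarrow^*xAy\text{ for some }y\}$ and $\{y\mid A\Rightarrow^*xAy\text{ for some }x\}$ are commutative. These monoids consist of factors of the language. So the second claim follows from the first. ∎

A *window* is a complete derivation tree together with an interval of leaves that spells a factor of $X$. A node *lies in* a window if its yield lies in the interval. There are windows of every length.

**Lemma 6.2 (Single Branches).** *For every $j$ there is an $R$ such that:*

1. *every window of length at least $R$ contains a node longer than $j$;*
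2. *a node in a window is shorter than $R$ if it has a branch to a leaf along which all side subtrees have length at most $j$.*

*Proof.* Take a segment of a branch in a complete tree, such that all subtrees hanging to its left have length at most $j$. Concatenate their yields from left to right, and let $K_{\mathrm l}$ be the set of all words obtained in this way. Define $K_{\mathrm r}$ likewise for the right side.

A pushdown automaton with the regular tests of Section 2.3 generates $K_{\mathrm l}$, and another generates the reversal of $K_{\mathrm r}$. So both languages are context-free subsets of $\mathrm{Fact}(L)$. By Lemma 6.1 they are bounded.

A node as in (2) has its yield in $K_{\mathrm l}\Sigma K_{\mathrm r}$. For (1), follow the branches to the first and last leaves of a window. If no node in the window is longer than $j$, the window spells a single letter or a word of $\Sigma K_{\mathrm r}K_{\mathrm l}\Sigma$. These languages are bounded, so they contain only finitely many factors of $X$. ∎

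### 6.2 Bounding Gaps

A *stream* is a sequence of windows whose lengths tend to infinity. We *refine* a stream by passing to a subsequence and shrinking its intervals, so that the lengths still tend to infinity.

A node is *$k$-thin* if at most $k$ of its holes are longer than $k$. Removing the yields of these long holes from its yield leaves at most $k+1$ words, possibly empty. These are its *$k$-gaps*.

**Lemma 6.3 (Bounded Gaps).** *There is a stream such that, for each $k$, the $k$-gaps of the $k$-thin nodes lying in its windows have bounded length.*

*Proof.* We show that, for a fixed $k$, every stream has a refinement with this property. The lemma then follows by refining successively for $k=1,2,\dots$ and taking a diagonal sequence.

Consider a $k$-thin node $A[f\sigma]$ whose long holes have nonterminals $B_1,\dots,B_m$. Select one of its gaps, with index $i\in\{0,\dots,m\}$. The *sort* of the node with this selection consists of $A$, $f$, the $k$-profile of $\sigma$, the sequence $B_1,\dots,B_m$, and $i$. There are finitely many sorts.

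A *filling* of the sort is a tuple of terminal words $y=(y_0,\dots,y_m)$ such that

$$A[f]\vdash\omega_0B_1\omega_1\cdots B_m\omega_m,$$

where each $y_j$ arises from $\omega_j$ by replacing nonterminals by words allowed by the profile. The gaps of a node form a filling of its sort. Conversely, any filling can be *installed* at any node of that sort. We rebuild the subtree with the given gaps and keep the subtrees of the long holes.

Call a sort *unbounded* in a stream if its selected gaps, over nodes in the windows, have unbounded length. Refinement can only shrink the set of unbounded sorts. Choose a refinement for which this set is minimal, and suppose that it contains a sort $\mathfrak s$.

There is an $R$ such that every subinterval of length $R$ of a window contains a node of sort $\mathfrak s$ longer than $k$. Otherwise a further refinement would make $\mathfrak s$ bounded.

Take a node $Z$ of sort $\mathfrak s$ in a window, whose selected gap has length at least $2R$. Let $z$ be its filling. The selected gap contains disjoint nodes $Z_1,Z_2$ of sort $\mathfrak s$, in this order, both longer than $k$. Neither lies within a hole of $Z$, since the holes of $Z$ in this gap have length at most $k$.

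Install fillings $y$ at $Z_1$ and $y'$ at $Z_2$. Each hole of $Z$ below $Z_1$ or $Z_2$ now lies either within a new hole of length at most $k$, or within an unchanged subtree. So these holes still have length at most $k$. Hence the new gaps of $Z$ form a filling $\Phi(y,y')$, which agrees with $z$ outside component $i$.

If $y$ also agrees with $z$ outside component $i$, then

$$\Phi(y,y')_i=\alpha\;y_i\;\beta(y') .$$

Here $\alpha$ is a fixed word. The word $\beta(y')$ is nonempty, depends only on $y'$, and contains $y'_i$.

Start from $z$ and apply $\Phi(\cdot,y')$ and $\Phi(\cdot,z)$ in any order. Installing the results at $Z$ shows that $\{\beta(y'),\beta(z)\}^*\subseteq\mathrm{Fact}(L)$. By Lemma 6.1 these two words commute. So $y'_i\in\mathrm{Fact}(\beta(z)^\infty)$ for every filling $y'$.

But $\mathfrak s$ is unbounded, so the words $y'_i$ include arbitrarily long factors of $X$. This is impossible, since $X$ has no periodic point. Hence no sort is unbounded. ∎

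### 6.3 Finding Copies

From now on, all nodes lie in windows of the stream given by Lemma 6.3. The *$k$-width* of a node is the maximum, over the suffixes $\sigma$ of its stack, of the number of its $\sigma$-pieces longer than $k$.

**Lemma 6.4 (Narrow Nodes).** *For $m\le k$, the nodes of $k$-width at most $m$ have length at most some $R(k,m)$.*

*Proof.* We use induction on $m$. A node is a piece of itself, so we can take $R(k,0)=k$. Let $G$ bound the $k$-gaps.

Let $Z$ be longer than $k$, with $k$-width at most $m$. Choose a piece of $Z$ longer than $k$ whose stack is as short as possible. The pieces containing it form a chain $Z=Z_0,Z_1,\dots,Z_d$, where each $Z_{i+1}$ is a hole of $Z_i$. Every $Z_i$ is $k$-thin. The node $Z_d$ has no long holes, so its length is at most $G$.

Let $Z'\ne Z_{i+1}$ be a hole of $Z_i$ longer than $k$. At each stack height where $Z'$ has a piece longer than $k$, the chain supplies another such piece of $Z$ outside $Z'$. So $Z'$ has $k$-width at most $m-1$.

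The lengths of $Z_i$ and $Z_{i+1}$ therefore differ by at most $j=(m+1)G+mR(k,m-1)$. Along a branch from $Z$ through $Z_d$, all side subtrees have length at most $j$. Lemma 6.2(2) now bounds the length of $Z$. ∎

For $k\ge|\mathcal N|$, choose $R(k)>k$ with $R(k)\ge R(k,|\mathcal N|)$. We obtain two facts.

- **(a)** A node longer than $R(k)$ has two distinct pieces with the same nonterminal and the same stack, both longer than $k$. Indeed, its $k$-width exceeds $|\mathcal N|$.
- **(b)** A node longer than $k$ has a piece whose length lies in $(k,R(k)]$. Indeed, a piece longer than $k$ with the shortest possible stack has $k$-width $1$.

### 6.4 From Trees to Loops

**Lemma 6.5 (Trees to Loops).** *There are $\mathcal B\subseteq\mathcal N$, a nonterminal $D\in\mathcal B$, loops $\tau_1,\tau_2,\dots$, and nonempty sets $\Lambda_t(A)\subseteq\Sigma^+$ for $t\ge0$ and $A\in\mathcal B$, with the following properties.*

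1. *Replacing each occurrence of a nonterminal $B$ in $\tau_{t+1}(A)$, independently, by a word of $\Lambda_t(B)$ gives a word of $\Lambda_{t+1}(A)$.*
2. *$\Lambda_t(D)\subseteq\mathrm{Fact}(L)$, and $\Lambda_t(D)$ contains a factor of $X$ of length at least $t$.*
3. *Let $h_0$ be a valuation with $h_0(A)\in\Lambda_0(A)$ for all $A\in\mathcal B$. Let $\pi$ and $\tau$ be products of the $\tau_t$, in any order, where $\pi$ may be empty. Then $(h_0\pi,\tau)$ is a lasso.*

*Proof.* Put $k_0=|\mathcal N|$ and $k_{t+1}=R(k_t)$. For each $\ell$ we choose nodes $Z_\ell,\dots,Z_0$ such that the length of $Z_t$ lies in $(k_t,k_{t+1}]$.

Lemma 6.2(1) and (b) provide $Z_\ell$. Given $Z_{t+1}$, use (a) to find two equally labelled pieces longer than $k_t$. Then use (b) to choose $Z_t$ as a piece of the first of them.

Write the label of $Z_t$ as $D_t[\sigma_t]$, with $\sigma_{t+1}=\rho_{t+1}\sigma_t$. Copy the subtree of the first of the two pieces over the second. This gives a tree for $D_{t+1}[\sigma_{t+1}]$, of length at most $2k_{t+2}$, with at least two $\sigma_t$-pieces whose nonterminal is $D_t$. We call it the *copying tree*.

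All these objects depend on $\ell$. Fix a non-principal ultrafilter on $\mathbb N$, and say that a property holds *almost always* if the set of $\ell$ satisfying it belongs to the ultrafilter. For fixed $t$, the nonterminal $D_t$, the state $\mathcal A(\sigma_t)$ and the yield of $Z_t$ range over finite sets. So each is almost always constant, and we use these constant values. Define

$$\Lambda_t(A)=\{x\mid x\in L(A,\sigma_t)\text{ almost always}\},\qquad \mathcal B_t=\{A\mid\Lambda_t(A)\ne\emptyset\}.$$

The yield of $Z_t$ lies in $\Lambda_t(D_t)$, and $D_t[\sigma_t]$ is reachable. This gives (2).

Let $A\in\mathcal B_{t+1}$ and $x\in\Lambda_{t+1}(A)$. A tree deriving $x$ from $A[\sigma_{t+1}]$ determines a word $\omega$ with $A[\rho_{t+1}]\vdash\omega$, together with yields for its nonterminals. Since yields are nonempty, there are only finitely many possibilities for these data. One of them therefore works almost always. Its word $\omega$ lies in $(\mathcal B_t\cup\Sigma)^+$, and we set $\tau_{t+1}(A)=\omega$.

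For $A=D_{t+1}$ we instead apply this argument to the copying trees, whose lengths are bounded independently of $\ell$. Then $\tau_{t+1}(D_{t+1})$ contains $D_t$ at least twice. In all cases $A[\rho_{t+1}]\vdash\tau_{t+1}(A)$ almost always, which gives (1).

Pass to an infinite set of indices $t$ on which $\mathcal B_t$, $D_t$ and $\mathcal A(\sigma_t)$ take fixed values $\mathcal B$, $D$ and $q$. Compose the intervening morphisms, concatenate the intervening stack words, and renumber. Properties (1) and (2) are preserved.

An instance of (3) involves finitely many statements that hold almost always. Choose an $\ell$ for which they all hold. For this $\ell$, each relevant $\rho_t$ leads $\mathcal A$ from $q$ to $q$, and $A[\rho_t]\vdash\tau_t(A)$ for all $A\in\mathcal B$. A product $\tau_{i_1}\cdots\tau_{i_r}$ is then realised by the stack word $\rho_{i_r}\cdots\rho_{i_1}$. Let $\sigma$ be the word realising $\pi$, placed on top of $\sigma_0$, and let $\rho$ be the word realising $\tau$. These satisfy Definition 3.1. ∎

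### 6.5 Completing the Proof

Take the objects of Lemma 6.5, choose $h_0$ as in (3), and put $h_t=h_0\tau_1\cdots\tau_t$. By (1), $h_t(A)\in\Lambda_t(A)$.

All lassos are periodic, so Lemma 5.2 gives a primitive $w$ with $h_t(D)\in\mathrm{Fact}(w^\infty)$ for all $t$. Let $j$ witness that $w$ is isolated.

Every word of $\Lambda_t(D)$ is frequent. Indeed, by (1) it has $2^n$ disjoint occurrences in some word of $\Lambda_{t+n}(D)\subseteq\mathrm{Fact}(L)$.

Let $x\in\Lambda_t(D)$. Choose $u$ so that $\tau_{t+1}\cdots\tau_u(D)$ contains more than $j$ occurrences of $D$. Replace the last of them by $x$, and every other occurrence of a nonterminal $A$ by $h_t(A)$. The result lies in $\Lambda_u(D)$, so it is frequent. Its first $j$ letters agree with those of $h_u(D)$, so they form a factor of $w^\infty$. By isolation, the whole word is a factor of $w^\infty$, and hence so is $x$.

By (2), $X$ and $w^\infty$ now have arbitrarily long common factors. Thus $w^\infty\in X$, although $X$ has no periodic point. This contradiction proves Lemma 3.5 and completes the proof of Theorem 1.1. ∎

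## 7 Higher Orders

At order 2, a number cannot be carried from one scale of a word to the next. At higher orders it can, and a numerical coincidence can then make a word periodic.

**Lemma 7.1 (Detecting Equality).** *Let $p_i,q_i\ge2$ be integers. Put $u_0=a$, $v_0=b$ and*

$$u_{i+1}=u_i^{p_i}v_i,\qquad v_{i+1}=u_i^{q_i}v_i .$$

*Let $K$ be an infinite subset of $\{u_i\mid i\ge0\}$. Then $K$ is bounded iff $p_i=q_i$ for some $i$.*

*Proof.* If $p_i=q_i$, then $u_{i+1}=v_{i+1}$ and all later words are powers of this word. So $K$ is bounded.

Suppose $p_i\ne q_i$ for all $i$. If $u_i$ and $v_i$ do not commute, they are free generators, and then $u_{i+1}$ and $v_{i+1}$ do not commute either. So no pair $u_i,v_i$ commutes.

Every $u_i$ is frequent in $K$, and $u_{i+2}$ contains $u_iu_iv_iu_i$. If $K$ were bounded, then for large $i$ this word would be a factor of some $w^\infty$, with $w$ primitive and $|w|\le|u_i|$. By (P), $u_i$ and $v_i$ would commute, a contradiction. ∎

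*Proof of Theorem 1.2.* We use safe word grammars of order $n$, which translate effectively into $n$-PDA [10]. Words have type $\mathsf s=o\to o$, and $\mathsf e:o$ is the end marker. A number $x$ is represented by the function $u\mapsto u^x$, of type $\mathsf n=\mathsf s\to\mathsf s$. We use the rules

$$
\begin{aligned}
\mathit{Cat}\;u\,v\,z&\to u\,(v\,z), & \mathit{Zero}\;u\,z&\to z, & \mathit{Succ}\;x\,u\,z&\to u\,(x\,u\,z),\\
\mathit{Add}\;x\,y\,u\,z&\to x\,u\,(y\,u\,z), & \mathit{Mul}\;x\,y\,u\,z&\to x\,(y\,u)\,z .
\end{aligned}
$$

Every polynomial $P\in\mathbb N[x_1,\dots,x_k]$ is thus represented by a term $\overline P$ of type $\mathsf n$ in the variables $\vec x=x_1\cdots x_k$. Given polynomials $P$ and $Q$, we abbreviate

$$U=\mathit{Cat}\,(\overline{P+2}\;u)\,v,\qquad W=\mathit{Cat}\,(\overline{Q+2}\;u)\,v .$$

**Order 3.** An integer linear recurrence sequence is the first coordinate of $A^ny$, for an integer matrix $A$ and an integer vector $y$. Write $A=A^+-A^-$ and $y=y^+-y^-$ with nonnegative entries. Starting from $(y^+,y^-)$, iterate the map

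$$M(x^+,x^-)=(A^+x^++A^-x^-,\;A^-x^++A^+x^-).$$

Let $P$ and $Q$ select the first coordinates of $x^+$ and $x^-$. The sequence vanishes at $n$ iff $P=Q$ after $n$ iterations. Let $M_1,\dots,M_k$ be the coordinates of $M$, and take the rules

$$\mathit{Run}\;\vec x\,u\,v\to u\,\mathsf e\;\mid\;\mathit{Run}\;\overline{M_1}\cdots\overline{M_k}\;U\,W .$$

Start with the numerals for $(y^+,y^-)$ and the letters $a,b$. This grammar has order 3. By Lemma 7.1, its language is bounded iff the sequence has a zero.

**Order 4.** It is undecidable whether $P(\vec x)=Q(\vec x)$ has a solution in $\mathbb N^k$ [22]. Let $\vec x^{(i)}$ be $\vec x$ with $x_i$ replaced by $\mathit{Succ}\;x_i$. Let $\kappa$ have type $\mathsf s\to\mathsf s\to o$, and let $F$ have the type of $\mathit{Step}$. Take the rules

$$
\begin{aligned}
\mathit{Step}\;\vec x\,\kappa\,u\,v&\to\kappa\,U\,W,\\
\mathit{Next}\;F\,\vec x\,\kappa\,u\,v&\to F\,\vec x\,\big(F\,\vec x^{(1)}\,(\cdots(F\,\vec x^{(k)}\,\kappa)\cdots)\big)\,u\,v,\\
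\mathit{Run}\;F\,u\,v&\to u\,\mathsf e\;\mid\;F\;\mathit{Zero}\cdots\mathit{Zero}\;\big(\mathit{Run}\,(\mathit{Next}\,F)\big)\,u\,v,\\
S&\to\mathit{Run}\;\mathit{Step}\;a\;b .
\end{aligned}
$$

This grammar has order 4. By induction on $n$, the term $\mathit{Next}^n\,\mathit{Step}$ started at $\vec x$ performs the update of Lemma 7.1 for a finite, nonempty list of tuples. This list includes every $\vec x+\vec d$ with $\vec d\in\mathbb N^k$ and $\sum_id_i\le n$. So every tuple in $\mathbb N^k$ is eventually used. By Lemma 7.1, the language is bounded iff $P=Q$ has a solution.

In both grammars, parameters are listed by non-increasing order, and no argument contains a variable of order lower than its own. Hence both grammars are safe. ∎

## 8 Conclusions

We have shown that boundedness is decidable for indexed languages. The proof also describes how such a language can be unbounded. Either it breaks arbitrarily long runs of a fixed period arbitrarily often, or one loop of its stack generates an aperiodic morphic word.

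The argument gives no complexity bound, since it finds the loop by compactness and Hilbert's basis theorem. It would be useful to know whether the periods of a bounded indexed language have elementary length in the size of the grammar.

Order 3 remains unsettled. A decision procedure there would solve the Skolem problem, and we do not have a proof of undecidability.
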